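\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{recollection}[theorem]{Recollection}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bK{{\mathbb K}}
\newcommand\bL{{\mathbb L}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bT{{\mathbb T}}
\newcommand\bU{{\mathbb U}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
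\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cP{{\mathcal P}}
\newcommand\fB{{\mathfrak B}}
\newcommand\fp{{\mathfrak p}}
\newcommand\sC{{\mathsf C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}

\title{Tensor neutralization, finite type and stability for equivariant bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every compact group $\bU$, a nowhere-zero $\bU$-equivariant vector bundle over a compact Hausdorff space is a tensor factor of a bundle induced by a non-zero $\bU$-representation. For a rank-$k$ subbundle of an $n$-dimensional representation the cofactor can be given rank $k^{\binom nk-1}$, and this is optimal. Consequently, an equivariant matrix bundle over a normal space is of finite type exactly when it is, globally, a tensor factor of a trivial one. We prove this for principal bundles with any compact Lie structure group, extending a theorem of Chirvasitu. The tensor statements were known only locally for virtually abelian isotropy, and $K$-theoretically for finite isotropy.

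We also show that stably isomorphic equivariant bundles become isomorphic after tensoring with a representation. Over closed manifolds, we determine which equivariant $K$-classes become classes of nowhere-zero bundles in the same manner.
\end{abstract}

\noindent MSC 2020: 55R91; 19L47; 22C05; 05E05; 46L80; 54D35

\tableofcontents

\section*{Introduction}

A nowhere-zero vector bundle on a compact Hausdorff space can be made trivial by tensoring with a second such bundle: see \cite[Lemma 12]{dk} and \cite[Lemma 2.7]{ph}, or \cite[Chapter IX]{bass} for projective modules. This underlies Phillips' description \cite[Proposition 2.9]{ph} of finite-type matrix bundles on normal spaces. They are the ones that extend to a compactification, and also the tensor factors of trivial matrix bundles. Our subject is the equivariant form of these results.

We use the terminology of \cite{ch}. Bundles equivariant under a compact group $\bU$ are \emph{bundles$_{\bU}$}. The \emph{neutral} ones are the products $V_X:=X\times V$, where $V$ is a finite-dimensional representation (or $\bU$-$C^*$-algebra, as appropriate). A bundle$_{\bU}$ is of \emph{finite type} if its base has a finite invariant open cover, over each member of which it is pulled back from a bundle$_{\bU}$ on an orbit $\bU/\bH$ \cite[\S\S I.8, I.9]{td}.

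For compact Lie $\bU$, Chirvasitu \cite[Theorem 0.1]{ch}, following up on \cite{ch0}, extends the compactification half of Phillips' theorem to principal bundles$_{\bU}$. He shows that the tensor half is equivalent to a property of the group, termed neutrality \cite[Theorem 2.1, Definition 2.2]{ch}, but leaves open which groups have it. Two approximations are obtained there:
\begin{itemize}[wide]
\item neutralization by tensoring is possible \emph{locally} if the isotropy groups are virtually abelian \cite[Corollaries 0.5 and 2.6]{ch};
\item and it is possible \emph{in $K$-theory} if they are finite \cite[Theorem 2.10]{ch}.
\end{itemize}
We prove that all compact groups are neutral. The finite-type theorem then takes the following form.

\begin{theorem}\label{th:ft}
Let $\bU$ be any compact group, acting on a compact Lie group $\bG$, and put $\Gamma:=\bG\rtimes\bU$. For a principal $\bG$-bundle$_{\bU}$ $\cP$ over a normal $\bU$-space $X$ the following are equivalent.
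\begin{enumerate}[(a),wide]
\item $\cP$ has finite type.
\item $\cP$ is a pullback of a smooth principal $\bG$-bundle$_{\bU}$ over a closed manifold, with $\bU$ acting through a Lie quotient.
\item $\cP$ extends to the universal equivariant compactification $\beta_{\bU}X$ (equivalently, to some equivariant compactification).
\item $\cP\times_{\bG}\bK$ has finite type for some $\bU$-equivariant embedding of $\bG$ into a compact Lie group $\bK$.
\item $\cP\times_{\bG}V$ has finite type for some real or complex $\Gamma$-representation $V$ faithful on $\bG$.
\item $\cP\times_{\bG}V$ is a tensor factor of a non-zero neutral vector bundle, for some complex $\Gamma$-representation $V\ne0$ with $\bG\to PGL(V)$ injective.
\item $\cP\times_{\bG}A$ is a tensor factor of a neutral matrix bundle, for some matrix $\Gamma$-$C^*$-algebra $A$ on which $\bG$ acts faithfully.
\item $\cP\times_{\bG}A$ embeds unitally into a neutral matrix bundle, for some finite-dimensional $\Gamma$-$C^*$-algebra $A\ne0$ on which $\bG$ acts faithfully.
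\end{enumerate}
When they hold, (d)--(h) do so for all equivariant morphisms $\bG\to\bK$ and all non-zero $V$ and $A$ of the stated kinds, faithful or not. The neutral matrix bundles can be taken of the form $\End(W)_X$ for $\bU$-representations $W$.
\end{theorem}

For Lie $\bU$ the equivalence of (a)--(e) is \cite[Theorem 0.1]{ch}. The main additions are (f)--(h), which are new in the Lie case too. Neither the Lie hypothesis on $\bG$ nor the normality of $X$ can be dropped (Examples \ref{ex:lie} and \ref{ex:normal}). As a special case we obtain \cite[Corollary 0.5]{ch} with no isotropy assumption and no cover.

\begin{corollary}\label{cor:cast}
Let $\bU$ be a compact group and $\cA$ a locally trivial subhomogeneous $C^*$ bundle$_{\bU}$ with non-zero fibers over a normal space. Then $\cA$ has finite type if and only if it embeds unitally into a neutral matrix bundle. If $\cA$ is a matrix bundle, this happens if and only if it is a tensor factor of a neutral matrix bundle.
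\end{corollary}

Both statements rest on an equivariant Donovan--Karoubi lemma, with the best possible rank.

\begin{theorem}\label{th:ntrl}
Let $\bU$ be a compact group and $X$ a $\bU$-space. Vector bundles may be real or complex.
\begin{enumerate}[(1),wide]
\item If $\cE\le V_X$ is a subbundle$_{\bU}$ of rank $k\ge1$ and $n:=\dim V$, then $\cE\otimes\cF$ is neutral for some bundle$_{\bU}$ $\cF$ of rank $k^{\binom nk-1}$.
\item Let $\cE$ be the tautological bundle on the Grassmannian of $k$-planes in $\bC^n$, and let $\bU$ be $U(n)$ or its diagonal torus. Whenever $\cE\otimes\cF$ is neutral, $k^{\binom nk-1}$ divides $\rank\cF$.
\item If $X$ is normal, every nowhere-zero finite-type vector bundle$_{\bU}$ $\cE$ admits another such bundle $\cF$ with $\cE\otimes\cF$ neutral. Finite type is automatic if $X$ is compact.
\end{enumerate}
\end{theorem}

The proof ties neutrality to the Schur positivity of the \emph{Boolean product polynomials} of \cite{bbt,brt}. Applied to the bundle $\bU\times_{\bH}V\to\bU/\bH$, the theorem shows that the representation-theoretic condition of \cite[Proposition 0.3(d)]{ch} always holds:

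\begin{corollary}\label{cor:rep}
Let $\bH$ be a closed subgroup of a compact group $\bU$. For every representation $V\ne0$ of $\bH$ there is a representation $V'\ne0$ of $\bH$ such that $V\otimes V'$ extends to $\bU$.
\end{corollary}

Non-equivariantly, neutralization belongs with two further facts \cite[Chapter IX]{bass}: stably isomorphic bundles have isomorphic multiples, and a $K$-class of positive rank has a multiple represented by a bundle. As \cite[Remark 2.8]{ch} points out, the stable-range argument behind them does not carry over to infinite groups. Both facts are indeed false for the circle (Examples \ref{ex:mult} and \ref{ex:bott}). Our last result gives their equivariant replacements.

Call $a\in K_{\bU}(X)$ \emph{negligible} if $a[R]=0$ for some representation $R\ne0$. Call it \emph{virtually positive} if $a[R]$ is the class of a nowhere-zero bundle$_{\bU}$ for some such $R$. For a group $\bL$, an \emph{$\bL$-component} of an $\bL$-manifold is a minimal non-empty invariant clopen subset.

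\begin{theorem}\label{th:stab}
Let $\bU$ be a compact group and $X$ a compact Hausdorff $\bU$-space.
\begin{enumerate}[(1),wide]
\item Complex vector bundles$_{\bU}$ $\cE,\cE'$ satisfy $\cE\otimes R_X\cong\cE'\otimes R_X$ for some representation $R\ne0$ if and only if $[\cE]-[\cE']$ is negligible. In particular, stably isomorphic bundles do.
\item Suppose $\bU$ is Lie and acts smoothly on the closed manifold $X$. Then $a\in K_{\bU}(X)$ is virtually positive if and only if both of the following hold.
\begin{enumerate}[(i),wide]
\item Every fiber $a_x\in K_{\bU_x}(\{x\})$ is virtually positive.
\item Let $\bS\le\bU$ be any torus, $\bL$ its centralizer and $Y$ any $\bL$-component of $X^{\bS}$. Decompose $a|_Y=\sum_{\mu\in\widehat{\bS}}a_\mu$ in $K_{\bL}(Y)$ by $\bS$-weights. Then $a_\mu$ is negligible for every $\mu$ outside the polytope
\[
\Delta(a,Y):=\conv\{\nu\in\widehat{\bS}\ :\ \rank a_\nu\ne0\}.
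\]
\end{enumerate}
\end{enumerate}
\end{theorem}

Cancellation under lower bounds on isotropy multiplicities is proved in \cite{bm}; part (1) assumes no such bounds. For a torus acting on a point, virtual positivity is the subject of Handelman's memoir \cite{han}, and (i) takes the one-point case as given.

\section{Neutralizing bundles by Schur functors}

Spaces are Hausdorff. Representations are continuous and finite-dimensional, and carry invariant inner products. We first record a standard fact, for groups that need not be Lie.

\begin{lemma}\label{le:emb}
A vector bundle$_{\bU}$ on a normal space has finite type if and only if it embeds into a neutral bundle. Both conditions hold if the base is compact.
\end{lemma}
\begin{proof}
Over a compact base the embedding exists by \cite[Proposition 2.4]{seg} (complexify in the real case). This applies to orbits, so a finite-type bundle has embeddings $\iota_i$ into neutral bundles over the members $X_i$ of a finite invariant open cover. Normality provides a partition of unity $(\phi_i)$ with supports in the $X_i$. Averaging makes it invariant and preserves the support condition, since $\bU$-saturations of closed sets are closed. Then $\bigoplus_i\phi_i\iota_i$ is a global embedding.

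Conversely, a subbundle of $V_X$ is pulled back from the union of the Grassmannians of $V$. That is a closed manifold on which $\bU$ acts through a Lie quotient. It is covered by finitely many invariant tubes deformation-retracting equivariantly onto orbits \cite[Theorem VI.2.2]{bred}, and homotopy invariance \cite[Proposition 1.3]{seg} gives finite type.
\end{proof}

\begin{recollection}\label{rec:bool}
Write $x_I:=\sum_{i\in I}x_i$ and $[n]:=\{1,\dots,n\}$, and let $s_\lambda$ denote Schur polynomials. We need two positivity results.
\begin{itemize}[wide]
\item For $1\le k\le n$ the Boolean product polynomial
\[
B_{n,k}(x_1,\dots,x_n):=\prod_{I\subseteq[n],\ |I|=k}x_I
\]
is a $\bZ_{\ge0}$-combination of the $s_\nu(x)$ \cite[Theorem 3.3]{brt}.
\item For $1\le i\le k$ and $1\le j\le l$ the polynomial
\[
P_{i,j}(x;y):=\prod_{I\subseteq[k],\ |I|=i}\ \prod_{J\subseteq[l],\ |J|=j}(x_I+y_J)
\]
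is a $\bZ_{\ge0}$-combination of the $s_\lambda(x_1,\dots,x_k)\,s_\mu(y_1,\dots,y_l)$ \cite[\S3.5]{brt}.
\end{itemize}
Both are instances of a theorem of Pragacz \cite[Corollary 7.2]{pr}, which relies on \cite{fl}. The second also holds for $i=0$, because $P_{0,j}=B_{l,j}(y)$.
\end{recollection}

The reduction of neutrality to Grassmannians appears in \cite[Remarks 1.4]{ch}, and products of Weyl conjugates are used for toral isotropy in \cite[Proposition 2.5]{ch}. The point here is that $B_{n,k}$ is the product of the distinct Weyl conjugates of the tautological character, and that it and the complementary factor are both genuine characters.

\begin{proof}[Proof of Theorem \ref{th:ntrl}]
\textbf{(1):} Set $l:=n-k$ and name the variables $x_1,\dots,x_k,y_1,\dots,y_l$. Sorting the factors of $B_{n,k}$ by the number of $y$'s they involve gives
\begin{equation}\label{eq:fact}
B_{n,k}(x,y)=(x_1+\dots+x_k)\prod_{j=1}^{\min(k,l)}P_{k-j,j}(x;y).
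\end{equation}
By Recollection \ref{rec:bool} and the Littlewood--Richardson rule, this reads
\[
\sum_\nu b_\nu s_\nu(x,y)=(x_1+\dots+x_k)\sum_{\lambda,\mu}c_{\lambda\mu}s_\lambda(x)s_\mu(y),
\qquad b_\nu,c_{\lambda\mu}\in\bZ_{\ge0}.
\]
The Schur functors $S_\lambda$ are defined over $\mathbb Q$, and in characteristic zero polynomial representations of $GL_k\times GL_l$ are determined by their characters. For real or complex vector spaces $E,E'$ of dimensions $k,l$ we thus have a $GL(E)\times GL(E')$-isomorphism
\[
E\otimes\bigoplus_{\lambda,\mu}(S_\lambda E\otimes S_\mu E')^{\oplus c_{\lambda\mu}}
\cong\bigoplus_\nu S_\nu(E\oplus E')^{\oplus b_\nu}.
\]
Fix one for the standard spaces. Transported to other spaces by a choice of bases, it does not depend on that choice. It therefore applies fiberwise, continuously and equivariantly, to any pair of bundles$_{\bU}$ of ranks $k,l$. For the pair $\cE,\cE^\perp\le V_X$ it gives $\cE\otimes\cF\cong W_X$, where
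\begin{equation}\label{eq:fw}
\cF:=\bigoplus_{\lambda,\mu}(S_\lambda\cE\otimes S_\mu\cE^\perp)^{\oplus c_{\lambda\mu}},
\qquad
W:=\bigoplus_\nu(S_\nu V)^{\oplus b_\nu}.
\end{equation}
Finally, $k\cdot\rank\cF=\dim W=B_{n,k}(1,\dots,1)=k^{\binom nk}$.

\textbf{(2):} We may assume that $k\ge2$ and that $\bU$ is the torus. Suppose $\cE\otimes\cF\cong W_X$. At the fixed point $\bC^I$, $|I|=k$, the fiber of $\cE$ has character $x_I$. Hence each $x_I$ divides the character of $W$ in the factorial ring $\bZ[x_1^{\pm1},\dots,x_n^{\pm1}]$. The $x_I$ are pairwise non-associate primes there, so their product $B_{n,k}$ divides that character. Evaluating at $(1,\dots,1)$ shows that $k^{\binom nk}$ divides $\dim W=k\cdot\rank\cF$.

\textbf{(3):} Embed $\cE$ into a neutral bundle by Lemma \ref{le:emb}. The rank partitions $X$ into finitely many invariant clopen sets $X_k$, and \eqref{eq:fw} provides $\cF_k$ and $W_k$ over each. Let $\cF$ be $\cF_k\otimes\bigotimes_{k'\ne k}W_{k'}$ over $X_k$. Then $\cE\otimes\cF\cong(\bigotimes_kW_k)_X$. By construction $\cF$ embeds into a neutral bundle, so it has finite type.
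\end{proof}

\begin{example}
For $k=2$ and $n=3$, identity \eqref{eq:fact} is $s_{(2,1)}=(x_1+x_2)\cdot(x_1+y)(x_2+y)$. The resulting isomorphism is
\[
\cE\otimes\Big(\textstyle\bigwedge^2\cE\ \oplus\ (\cE\otimes\cE^\perp)\ \oplus\ (\cE^\perp)^{\otimes2}\Big)\cong(S_{(2,1)}V)_X .
\]
\end{example}

\section{Finite type and neutral embeddability}

We regard a principal $\bG$-bundle$_{\bU}$ as a locally trivial principal $\bG$-bundle whose $\bG$-action has been extended to $\Gamma=\bG\rtimes\bU$. A $\Gamma$-map between two such bundles exhibits the first as a pullback of the second. Embeddings of $C^*$ bundles are meant to preserve the involution, but this is no restriction:

\begin{lemma}\label{le:star}
Let $A$ be a finite-dimensional $\Gamma$-$C^*$-algebra. If $\cP\times_{\bG}A$ embeds unitally into $\End(W)_X$ as an algebra bundle$_{\bU}$, then it also does as a $C^*$ bundle$_{\bU}$.
\end{lemma}
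\begin{proof}
The embedding amounts to a continuous $\Gamma$-equivariant family of unital algebra embeddings $\phi_p:A\to\End(W)$, $p\in\cP$. Put $h_p:=\int\phi_p(u)^*\phi_p(u)\,du$, integrating over the unitary group of $A$. The family $h_p^{1/2}\phi_p(-)h_p^{-1/2}$ is again continuous and equivariant. Its members send unitaries to unitaries, so they are $*$-morphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ft}]
We add one condition to the list:
\begin{itemize}
\item[($*$)] there is a $\Gamma$-map from $\cP$ to a compact $\Gamma$-space $Q$ on which $\bG$ acts freely.
\end{itemize}
By Peter--Weyl and the descending chain condition on closed subgroups of $\bG$, some $\Gamma$-representation $V$ is faithful on $\bG$. Then $\bG$ embeds into $PGL(V\oplus\bC)$ and acts faithfully on $\End(V\oplus\bC)$. The ``for all'' versions of (d)--(h) thus imply the versions stated.

\textbf{(a) or ($*$) $\Rightarrow$ (e), for all $V$:} From (a) this follows by definition. Under ($*$), the map $Q\to Q/\bG$ is a principal bundle by Gleason's theorem \cite[Theorem II.5.8]{bred}. So $\cP\times_{\bG}V$ is pulled back from a compact base, and Lemma \ref{le:emb} applies.

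\textbf{(e) $\Rightarrow$ (b):} Lemma \ref{le:emb} gives an embedding $\cP\times_{\bG}V\le W_X$, that is, a $\Gamma$-equivariant family of linear injections $\iota_p:V\to W$. Then $p\mapsto\iota_p(\iota_p^*\iota_p)^{-1/2}$ is a $\Gamma$-map into the Stiefel manifold of isometries $V\to W$, on which $\bG$ acts freely. The group $\bU$ acts on that manifold, and on $\bG\le GL(V)$, through its image in $GL(V\oplus W)$.

\textbf{(b) $\Rightarrow$ (a):} Cover the total space of the smooth bundle by finitely many invariant tubes retracting onto $\Gamma$-orbits. Each such orbit is a principal $\bG$-bundle$_{\bU}$ over a $\bU$-orbit.

\textbf{(b) $\Rightarrow$ (c) $\Rightarrow$ ($*$):} A $\bU$-map from $X$ to a compact space factors through $\beta_{\bU}X$. An extension of $\cP$ to any equivariant compactification has compact total space.

Conditions (a), (b), (c), (e) and ($*$) are therefore equivalent.

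\textbf{(a) $\Rightarrow$ (d) for all $\bK$, and (d) $\Rightarrow$ ($*$):} The first holds by definition. For the second, $\cP\times_{\bG}\bK$ satisfies ($*$) for $\bK$ by the above; precompose with $\cP\to\cP\times_{\bG}\bK$.

\textbf{(a) $\Rightarrow$ (f), for all $V\ne0$:} This is Theorem \ref{th:ntrl}(3).

\textbf{(a) $\Rightarrow$ (g) and (h), for all $A\ne0$:} We argue as in \cite[Theorem 2.1]{ch}. For $\cA:=\cP\times_{\bG}A$, the preceding step gives $\cA\otimes\cF\cong W_X$ as vector bundles$_{\bU}$, with $W\ne0$. Left multiplication on the first factor embeds $\cA$ unitally into $\End(W)_X$, and Lemma \ref{le:star} yields (h). If $A$ is a matrix algebra, the unital $*$-embeddings $A\to\End(W)$ form a single $U(W)$-orbit. The fiberwise commutants thus form a locally trivial matrix bundle$_{\bU}$ $\cA'$, and $\cA\otimes\cA'\cong\End(W)_X$.

\textbf{(f) or (g) $\Rightarrow$ (h):} For (g) this is clear. If $(\cP\times_{\bG}V)\otimes\cF\cong W_X$ with $W\ne0$, then $\cP\times_{\bG}\End(V)$ embeds unitally into $\End(W)_X$, and Lemma \ref{le:star} applies.

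\textbf{(h) $\Rightarrow$ ($*$):} An embedding into a neutral matrix bundle $D_X$ is a $\Gamma$-map from $\cP$ to the space of unital $*$-embeddings $A\to D$. That space is compact, and $\bG$ acts on it freely because it acts faithfully on $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cast}]
The base splits into finitely many invariant clopen sets with constant fiber type $A$. Over each, $\cA$ is associated to the principal $\mathrm{Aut}(A)$-bundle$_{\bU}$ of $*$-isomorphisms $A\to\cA_x$, so Theorem \ref{th:ft} applies. Embeddings into the $\End(W_i)$ over the pieces combine into one embedding into $\End(\bigotimes_iW_i)_X$. For matrix bundles, take commutants as before.
\end{proof}

The remaining hypotheses on $\bG$ and $X$ are needed even when $\bU$ is trivial.

\begin{example}\label{ex:lie}
Let $\bG:=\{\pm1\}^{\bN}\le\bK:=(S^1)^{\bN}$ and $X:=\coprod_n(S^1)^n$. Over $(S^1)^n$, let $\cP$ be induced from the squaring cover along $\{\pm1\}^n\le\bG$. The inclusion $(S^1)^n\le\bK$ trivializes $\cP\times_{\bG}\bK$.

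Let $w_i\in H^1(X;\bZ/2)$ classify the double cover attached to the $i^{th}$ coordinate of $\bG$. If $\cP$ were trivial over each of $m$ open sets covering $X$, then $w_1\cdots w_m$ would vanish. But that product is the top class on $(S^1)^m$. So (d) $\Rightarrow$ (a) fails for non-Lie structure groups.
\end{example}

\begin{example}\label{ex:normal}
Let $N$ be the set of non-empty finite binary words, with length function $\ell$, and let $\Psi:=N\sqcup\{0,1\}^{\bN}$ be the Cantor tree space. Points of $N$ are isolated, and a basic neighborhood of an infinite word consists of the word and all but finitely many of its prefixes. This space is locally compact Hausdorff and separable, so it has only $2^{\aleph_0}$ continuous real functions. We can therefore choose a partition $\{0,1\}^{\bN}=A_0\sqcup A_1$ such that no continuous function equals $0$ on $A_0$ and $1$ on $A_1$.

Put $O_i:=N\cup A_i$, and glue the trivial circle bundles on the $O_i\times S^1$ by $(t,z)\mapsto z^{\ell(t)}$. The resulting bundle on $\Psi\times S^1$ has finite type.

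Suppose it extended to a compactification. It would then be a pullback of a Hopf bundle $S^{2m+1}\to\bC P^m$, giving a map from $\Psi$ to the free loop space of $\bC P^m$. Vertical homotopy classes of lifts of loops form a principal $\bZ$-bundle over that metrizable space, and the induced $\bR$-bundle is trivial by paracompactness. Its pullback to $\Psi$ has transition function $\ell$. Hence $\ell=h_0-h_1$ on $N$ for some continuous $h_i:O_i\to\bR$. But then $h_0/\ell=1+h_1/\ell$ extends continuously to $\Psi$ with value $i$ on $A_i$, a contradiction. So (a) $\Rightarrow$ (c) fails over locally compact Hausdorff spaces.
\end{example}

\section{Stability up to tensoring with representations}

Bundles are now complex, and we abbreviate $\cE\otimes R_X$ to $\cE\otimes R$. Negligible classes form an ideal. By Corollary \ref{cor:rep}, negligibility and virtual positivity for a closed subgroup can be tested using only representations of the ambient group. We prove Theorem \ref{th:stab} for tori first, and then transfer it to unitary groups.

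\subsection{Tori}

Let $\bT$ be a torus with character lattice $M$, and write $e^m$ for the class of $m\in M$ in the representation ring. Let $X$ be a closed smooth $\bT$-manifold, with a fixed finite $\bT$-CW structure \cite[Corollary 7.2]{ill}. We shall use a version of $K_{\bT}(X)$ in which only prescribed isotropy characters are allowed. It is related in spirit to the bounded subrings of localized representation rings in \cite{han,ep}.

Let $\bT$ act on $\cH:=\ell^2(M)\otimes\ell^2(\bN)$ through the character $m$ on $\delta_m\otimes\ell^2(\bN)$. For closed $\bH\le\bT$, write $\cH=\bigoplus_{\chi\in\widehat{\bH}}\cH_\chi$ for the isotypic decomposition. For a subcomplex $Y$ put
\[
\fB(Y):=C(Y,\cK(\cH))^{\bT},
\]
where $\cK$ denotes compact operators. Equivalence classes of projections in this separable stable $C^*$-algebra are isomorphism classes of bundles$_{\bT}$ on $Y$. It is the closed union of the algebras $C(Y,\End V)^{\bT}$ over finite-dimensional subrepresentations $V\le\cH$, so $K_0(\fB(Y))=K_{\bT}(Y)$. Conjugation by the translations of $\ell^2(M)$ defines an action of $M$ on $\fB(Y)$, in which $m$ induces multiplication by $e^m$.

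\begin{definition}
A \emph{support} $\Omega$ is a family of non-empty sets $\Omega_x\subseteq\widehat{\bT_x}$, $x\in X$, with the following property. For each cell $\sigma:\bT/\bH\times D^d\to X$, the restriction $\Omega_x|_{\bH}$ is one and the same set $\Omega_\sigma$ for all $x$ in the image of $\sigma$. To $\Omega$ we attach the ideal
\[
\fB_\Omega(Y):=\{b\in\fB(Y)\ :\ b(x)\cH_\chi=0\text{ for all }x\in Y,\ \chi\in\widehat{\bT_x}\setminus\Omega_x\}
\]
and the group $K_\Omega(Y):=K_0(\fB_\Omega(Y))$.
\end{definition}

If all fibers $a_x$ of a class $a\in K_{\bT}(X)$ are non-zero representations, their sets of constituents form a support $\Omega(a)$. For non-empty $A\subseteq M$, the sets $\Omega_x+A|_{\bT_x}$ form a support $\Omega+A$. We have $\fB_{\Omega+M}=\fB$, and $m\in M$ maps $\fB_\Omega$ onto $\fB_{\Omega+m}$.

Suppose $Y'$ is obtained from $Y$ by attaching a cell $\sigma$ as above. Then
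\[
\fB_\Omega(Y')=\fB_\Omega(Y)\times_{C(S^{d-1},J)}C(D^d,J),
\qquad J:=\bigoplus_{\chi\in\Omega_\sigma}\cK(\cH_\chi),
\]
so there is an exact sequence
\begin{equation}\label{eq:cell}
0\to C_0(\bR^d,J)\to\fB_\Omega(Y')\to\fB_\Omega(Y)\to0.
\end{equation}
Induction on cells has two consequences. First, the irreducible representations of $\fB_\Omega(X)$ are the maps $b\mapsto b(x)|_{\cH_\chi}$ with $\chi\in\Omega_x$. Second, if $A=\bigcup A_i$ is a directed union, then $\bigcup\fB_{\Omega+A_i}(Y)$ is dense in $\fB_{\Omega+A}(Y)$, whence
\begin{equation}\label{eq:cont}
K_{\Omega+A}(Y)=\varinjlim K_{\Omega+A_i}(Y).
\end{equation}

Within a fixed support, the classical stable-range arguments work.

\begin{lemma}\label{le:range}
\begin{enumerate}[(1),wide]
\item If $\cE$ and $\cE'$ both have support exactly $\Omega$ and have the same class in $K_\Omega(X)$, then $\cE^{\oplus n}\cong\cE'^{\oplus n}$ for some $n\ge1$.
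\item If all fibers of $a\in K_{\bT}(X)$ are non-zero representations and $a$ lifts to $K_{\Omega(a)}(X)$, then a positive multiple of $a$ is the class of a bundle$_{\bT}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(1):} Projections $p,p'$ representing the two bundles are non-zero in every irreducible representation of $\fB_\Omega(X)$, so they are full. By Brown's theorem \cite{brown}, $\fB_\Omega(X)\cong p\fB_\Omega(X)p\otimes\cK$. Its $K_0$ is thus the Grothendieck group of its projections, and $p\oplus q\sim p'\oplus q$ for some projection $q\in\fB_\Omega(X)$. By fullness, $q$ is subequivalent to both $p^{\oplus n}$ and $p'^{\oplus n}$ for some $n\ge1$. Hence $\cE\oplus\cE^{\oplus n}\cong\cE'\oplus\cE^{\oplus n}$, and likewise with $\cE$ and $\cE'$ interchanged. Iterating gives
\[
\cE^{\oplus2n}\cong\cE'^{\oplus n}\oplus\cE^{\oplus n}\cong\cE'^{\oplus2n}.
\]

\textbf{(2):} Put $\Omega:=\Omega(a)$ and let $b$ be a lift. We show by induction on subcomplexes $Y$ that a positive multiple of $b|_Y$ is the class of a projection in $\fB_\Omega(Y)$. Attach a cell $\sigma$ as in \eqref{eq:cell}. If $d=0$ the algebra acquires a direct summand $J$, where $b$ is the representation $a_x$. So let $d\ge1$.

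Passing to a multiple, assume that $b|_Y=[p]$ and that the multiplicities $n_\chi$, $\chi\in\Omega_\sigma$, of $a$ on the open cell all exceed $d$. On $S^{d-1}$ the projection $p$ gives one ordinary vector bundle for each $\chi$. Its class extends over $D^d$, since $b$ does, and so equals $n_\chi$. A stably trivial bundle of that rank is trivial. The rank-$n_\chi$ projections in $\cK(\cH_\chi)$ form a model of $BU(n_\chi)$, so $p$ extends to a projection $\tilde p\in\fB_\Omega(Y')$. We choose it constant on a smaller disk in $D^d$.

The difference $b|_{Y'}-[\tilde p]$ comes from $K_0(C_0(\bR^d,J))=\bigoplus_\chi\widetilde K(S^d)$. The maps $\pi_dBU(n_\chi)\to\widetilde K(S^d)$ are onto, so we can absorb the difference by altering $\tilde p$ inside the smaller disk.
\end{proof}

The map $K_\Omega(X)\to K_{\bT}(X)$ need not be injective, but it becomes so once $\Omega$ is enlarged by a half-lattice. An \emph{order cone} is the set $\sC=\{m\ge0\}$ of a translation-invariant total order on $M$.

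\begin{lemma}\label{le:order}
Let $\Omega$ be a support and $\sC$ an order cone.
\begin{enumerate}[(1),wide]
\item The map $K_{\Omega+\sC}(X)\to K_{\bT}(X)$ is injective.
\item Its image contains every class $a$ with the following property: for each subtorus $\bS\le\bT$, component $Y$ of $X^{\bS}$ and point $y\in Y$, the $\bS$-weights of $a|_Y$ lie in $\conv(\Omega_y|_{\bS})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Omega':=\Omega+\sC$. The monoid $\sC$ acts by endomorphisms on the sequences \eqref{eq:cell} for $\Omega'$ and for $\Omega+M$, so the associated $K$-theory sequences are $\bZ[\sC]$-linear. It suffices to prove both claims after localizing at an arbitrary prime $\fp\subset\bZ[\sC]$. The first step is a variant of Segal's localization argument \cite[\S4]{seg}.

The set $F:=\{c\in\sC:e^c\notin\fp\}$ is a submonoid, and $0\le c'\le c\in F$ implies $c'\in F$. Thus $L:=F\cup(-F)$ is an order-convex subgroup. The quotient $M/L$ is totally ordered, hence torsion-free, and is the character lattice of a subtorus $\bS$.

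Consider a cell whose isotropy group $\bH$ does not contain $\bS$. Some $m\in M$ is trivial on $\bH$ but not on $\bS$, and after a change of sign $m\in\sC\setminus F$. Then $e^m\in\fp$, so $1-e^m\notin\fp$. On the other hand, $m$ acts on each summand of $J$ by a unitary conjugation, so $1-e^m$ annihilates $K_*(C_0(\bR^d,J))$. Such cells therefore contribute nothing at $\fp$, and restriction gives
\[
K_{\Omega'}(X)_{\fp}\cong K_{\Omega'}(X^{\bS})_{\fp},
\qquad
K_{\bT}(X)_{\fp}\cong K_{\bT}(X^{\bS})_{\fp}.
\]

Let $Y$ be a component of $X^{\bS}$. By \eqref{eq:cont}, inverting the $e^f$, $f\in F$, turns $K_{\Omega'}(Y)$ into
\[
\varinjlim_{f\in F}K_{\Omega'-f}(Y)=K_{\Omega'+L}(Y).
\]
For $y\in Y$, the set $(\Omega'+L)_y$ is the full preimage under $\widehat{\bT_y}\to\widehat{\bS}$ of $\Sigma:=\Omega_y|_{\bS}+\sC|_{\bS}$. As $Y$ is connected, $\Sigma$ does not depend on $y$. So $\fB_{\Omega'+L}(Y)$ is a direct summand of $\fB(Y)$, and $K_{\Omega'+L}(Y)$ is the summand of $K_{\bT}(Y)$ consisting of the classes with $\bS$-weights in $\Sigma$. This proves (1).

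For (2), a lattice point $\mu\in\conv(\Omega_y|_{\bS})$ satisfies $n\mu=\omega_1+\dots+\omega_n$ for some $n\ge1$ and $\omega_i\in\Omega_y|_{\bS}$. Then $\mu\ge\min_i\omega_i$ in $M/L$, so $\mu\in\Sigma$.
\end{proof}

The next lemma combines the information from all orders into a single representation.

\begin{lemma}\label{le:q}
Suppose given, for every order cone $\sC$, a finite set $D_{\sC}$ with $0\in D_{\sC}\subseteq\sC$. There is a finite non-empty $Q\subseteq M$ such that each $q\in Q$ satisfies $q+D_{\sC}\subseteq Q$ for some $\sC$.
\end{lemma}
\begin{proof}
The order cones form a closed subset of the compact space $\{0,1\}^M$, and containing a given finite set is an open condition. Hence there are finitely many of the given sets, $D_1,\dots,D_s$, such that every order cone contains one of them. Put $P:=D_1+\dots+D_s$.

A vertex $v$ of $\conv P$ is the least element of $P$ for some order, defined by a generic linear functional. For that order $v=\sum_i\min D_i$, and $\min D_j=0$ for some $j$. Thus $v+D_j\subseteq P$.

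Choose $n\ge1$ so that $np$ is a sum of $n$ vertices for every $p\in P$, and let $Q$ be the set of sums of $n|P|$ elements of $P$. In any such sum $q$, some summand occurs at least $n$ times. So the sum can be rewritten, with the same number of terms, to involve a vertex $v$. For the corresponding $j$ we get $q+D_j\subseteq Q$.
\end{proof}

\begin{proposition}\label{pr:tor}
The ``if'' implications of Theorem \ref{th:stab} hold for smooth torus actions on closed manifolds.
\end{proposition}
\begin{proof}
\textbf{(1):} After tensoring with a representation we may assume $[\cE]=[\cE']$. Discard the clopen set where both bundles vanish. They now have the same support $\Omega$, and the difference $z\in K_\Omega(X)$ of their classes vanishes in $K_{\bT}(X)$.

By Lemma \ref{le:order}(1) and \eqref{eq:cont}, for every order cone $\sC$ there is a finite set $0\in D_{\sC}\subseteq\sC$ such that $z$ vanishes in $K_{\Omega+D_{\sC}}(X)$. Take $Q$ from Lemma \ref{le:q}, and let $R$ be the direct sum of the characters in $Q$. Each $e^qz$, $q\in Q$, vanishes in $K_{\Omega+Q}(X)$. So $\cE\otimes R$ and $\cE'\otimes R$ have the same class in that group. Both have support exactly $\Omega+Q$, and Lemma \ref{le:range}(1) applies.

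\textbf{(2):} Components $Y$ of fixed sets of subtori are subcomplexes, so there are finitely many. Each is a component of $X^{\bS_Y}$, where $\bS_Y$ is the largest subtorus fixing $Y$ pointwise. Also, $a_x$ is constant on open cells. By (i) and (ii) we can thus choose a single representation $R'\ne0$ such that
\begin{itemize}
\item all fibers of $a':=a[R']$ are non-zero representations;
\item and for each pair $(\bS_Y,Y)$, the class $[R']$ annihilates every $a_\mu$ with $\mu\notin\Delta(a,Y)$.
\end{itemize}
Put $\Omega:=\Omega(a')$. The $\bS_Y$-weights of $a'|_Y$ lie in the sum of $\Delta(a,Y)$ and the weight polytope of $R'|_{\bS_Y}$. Newton polytopes of Laurent polynomials add under multiplication, so this sum is $\conv(\Omega_y|_{\bS_Y})$ for $y\in Y$. Restricting weights to subtori of $\bS_Y$ shows that $a'$ has the property in Lemma \ref{le:order}(2).

For every $\sC$, then, $a'$ lifts to $K_{\Omega+D_{\sC}}(X)$ for some finite $0\in D_{\sC}\subseteq\sC$. With $Q$ and $R$ as before, $a'[R]=\sum_{q\in Q}e^qa'$ lifts to $K_{\Omega+Q}(X)$. Since $\Omega+Q=\Omega(a'[R])$, Lemma \ref{le:range}(2) applies.
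\end{proof}

\subsection{From tori to arbitrary groups}

The transfer uses Berezin--Toeplitz quantization of the flag manifold. The asymptotic multiplicativity we need is well known (see \cite{bms}); we include a short proof for this case.

\begin{lemma}\label{le:quant}
Let $\bT$ be a maximal torus of $\bK:=U(n)$, and let $\cE,\cE'$ be vector bundles$_{\bK}$ on a compact space $X$. Suppose $\cE'\otimes R$ embeds $\bT$-equivariantly into $\cE\otimes R$ for some $\bT$-representation $R\ne0$. Then $\cE'\otimes\widetilde R$ embeds $\bK$-equivariantly into $\cE\otimes\widetilde R$ for some $\bK$-representation $\widetilde R\ne0$.
\end{lemma}
\begin{proof}
\textbf{Toeplitz operators.} Let $v$ be a unit highest-weight vector of regular weight $\lambda$, and put $\varphi(g):=\langle gv,v\rangle$. Then $|\varphi|\le1$, with equality exactly on $\bT$. The power $\varphi^j$ is the analogous coefficient for the irreducible representation of highest weight $j\lambda$, whose dimension $d_j$ is a polynomial in $j$. By Schur orthogonality, $\int|\varphi|^{2j}=1/d_j$, and the kernel $d_{2j}\varphi(h^{-1}g)^{2j}$ defines an orthogonal projection $\pi_j$ of $L^2(\bK)$ onto a left-invariant subspace $H_j$ of dimension $d_{2j}$.

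The measures $d_{2j}|\varphi|^{2j}\,dg$ have bounded total mass $d_{2j}/d_j$, and their mass outside any neighborhood of $\bT$ tends to $0$. Let $f\in C(\bK/\bT)$ act on $L^2(\bK)$ by multiplication. Schur's test and uniform continuity give
\[
\|[f,\pi_j]\|\le\sup_g\int|f(g\bT)-f(h\bT)|\,d_{2j}|\varphi(h^{-1}g)|^{2j}\,dh\longrightarrow0.
\]
For a unital $\bK$-$C^*$-algebra $D$, compression by $\pi_j$ defines maps
\[
\tau_j:D\otimes C(\bK/\bT)\to D\otimes\End(H_j).
\]
They are unital, contractive, equivariant, $*$-preserving and $D$-bilinear. Moreover $\|\tau_j(ff')-\tau_j(f)\tau_j(f')\|\to0$ for all $f,f'$, by the commutator estimate and the density of the algebraic tensor product.

\textbf{Quantizing the embedding.} Realize $\cE,\cE'$ by invariant projections $p,p'\in C(X,\End V)$. Realize $R$ by a $\bT$-invariant projection $r_0\in\End W$, for some $\bK$-representation $W$. Once made isometric, the given embedding is a $\bT$-invariant element $u_0\in D:=C(X,\End(V\otimes W))$ with $u_0^*u_0=p'\otimes r_0$ and $(p\otimes r_0)u_0=u_0$. The functions $u(g\bT):=g\cdot u_0$ and $r(g\bT):=g\cdot r_0$ are then $\bK$-invariant, and
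\begin{equation}\label{eq:u}
u^*u=p'\otimes r,\qquad(p\otimes r)u=u.
\end{equation}

The invariant self-adjoint operators $\tau_j(r)\in\End(W\otimes H_j)$ are asymptotically idempotent. Their spectral projections $r_j$ for $[\frac12,\infty)$ therefore satisfy $\|r_j-\tau_j(r)\|\to0$. The normalized trace of $\tau_j(r)$ is the constant $\dim R/\dim W$, so $r_j\ne0$ for large $j$. Put
\[
w_j:=(p\otimes r_j)\,\tau_j(u)\,(p'\otimes r_j).
\]
By \eqref{eq:u} and asymptotic multiplicativity, $\|w_j^*w_j-p'\otimes r_j\|\to0$. For large $j$, then, $w_j$ is the required embedding, with $\widetilde R$ the range of $r_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}]
\textbf{(1):} ``Only if'' is clear. For the converse, we may assume after tensoring that $\cE\oplus\cG\cong\cE'\oplus\cG$ for some bundle$_{\bU}$ $\cG$. Realize $\cE$ and $\cG$ as orthogonal subbundles of some $W_X$. The isomorphism gives an embedding $\cG\to\cE\oplus\cG$ with cokernel $\cE'$, which we make isometric.

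These data define a $\bU$-map from $X$ to the closed $U(W)$-manifold of triples $(E,G,s)$, where $E\perp G$ are subspaces of $W$ and $s:G\to E\oplus G$ is a linear isometry. On that manifold, the bundles$_{U(W)}$ with fibers $E$ and $(E\oplus G)\ominus sG$ have the same $K$-class, and they pull back to $\cE$ and $\cE'$. Apply Proposition \ref{pr:tor} to a maximal torus, and then Lemma \ref{le:quant}. The resulting embedding is an isomorphism because the ranks agree. Now pull back to $X$.

\textbf{(2), necessity:} Let $a[R]=[\cE]$ with $\cE$ nowhere zero. Condition (i) follows by restriction. For (ii), additivity of Newton polytopes shows that the $\bS$-weights of $\cE|_Y$ lie in the sum of $\Delta:=\Delta(a,Y)$ and the weight polytope of $R|_{\bS}$.

Suppose that some $a_\mu$ with $\mu\notin\Delta$ is not negligible. Choose a linear functional $\xi$, injective on $\widehat{\bS}$, with $\xi(\mu)<\min_\Delta\xi$. We may take $\mu$ to be $\xi$-least among the weights of non-negligible components. Let $\nu$ be the $\xi$-least weight of $R$; its weight space $R_\nu$ is a non-zero $\bL$-representation. The weight-$(\mu+\nu)$ component of $a[R]=[\cE]$ on $Y$ vanishes, and it equals $a_\mu[R_\nu]$ modulo negligible classes. So $a_\mu$ is negligible, a contradiction.

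\textbf{(2), sufficiency:} Embed $\bU\le\bK:=U(n)$. Put $X':=\bK\times_{\bU}X$, and let $a'\in K_{\bK}(X')$ correspond to $a$. Up to conjugation $a'$ has the same fibers as $a$, so it satisfies (i).

To check (ii), let $\bS\le\bK$ be a torus with centralizer $\bL'$, and $Y'$ an $\bL'$-component of $X'^{\bS}$. After conjugating, we may assume that $Y'$ meets $X$, so that $\bS\le\bU$. Put $\bL:=\bL'\cap\bU$. The orbit $\bL'/\bL$ is clopen in $(\bK/\bU)^{\bS}$, as both have tangent space $(\mathfrak k/\mathfrak u)^{\bS}=\mathfrak k^{\bS}/\mathfrak u^{\bS}$ at the base point. Hence $Y'=\bL'\times_{\bL}Y$ for an $\bL$-component $Y$ of $X^{\bS}$. The isomorphism $K_{\bL'}(Y')\cong K_{\bL}(Y)$ preserves weights and ranks, and also negligibility by Corollary \ref{cor:rep}. Thus $a'$ satisfies (ii).

Both conditions survive restriction to a maximal torus $\bT\le\bK$. By Proposition \ref{pr:tor}, $a'[R]=[\cG]$ in $K_{\bT}(X')$ for some $\bT$-representation $R\ne0$ and bundle$_{\bT}$ $\cG$. Write $a'=[\cE]-[\cE']$ with bundles$_{\bK}$ $\cE,\cE'$. Then
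\[
(\cE\otimes R)\oplus V_{X'}\cong(\cE'\otimes R)\oplus\cG\oplus V_{X'}
\]
for some $\bT$-representation $V$. We may enlarge $V$ to $V'\otimes R$, with $V'$ a $\bK$-representation containing $V\otimes R^*$, and absorb $V'$ into both $\cE$ and $\cE'$. Lemma \ref{le:quant} now embeds $\cE'\otimes\widetilde R$ into $\cE\otimes\widetilde R$. The cokernel has class $a'[\widetilde R]$, and it is nowhere zero because (i) forces $a'$ to have positive rank. Restricting it to $X$ finishes the proof.
\end{proof}

When all isotropy groups are finite, (i) says only that $a$ has positive rank (multiply $a_x$ by the regular representation), and (ii) follows from (i). With infinite isotropy the classical statements fail.

\begin{example}\label{ex:mult}
Trivial representations $R$ do not suffice in Theorem \ref{th:stab}(1). Let $S^1$ act on the unit sphere $X\subset\bC^2\oplus\bR^2$ by scaling $\bC^2$. The orbit space is the join $S^2*S^1=S^4$. Let $\cE$ be the pullback to $X$ of a rank-$2$ bundle on $S^4$ with $c_2\ne0$.

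The space $X$ is the one-point compactification of $\bC^2\oplus\bR$, so $\widetilde K_{S^1}(X)=0$ by the Thom isomorphism \cite[\S3]{seg}. Thus $[\cE]=[\bC^2_X]$, with the trivial action on the fiber $\bC^2$. Yet an equivariant isomorphism $\cE^{\oplus n}\cong\bC^{2n}_X$ would descend to $S^4$, contradicting $nc_2\ne0$.
\end{example}

\begin{example}\label{ex:bott}
Condition (ii) cannot be omitted from Theorem \ref{th:stab}(2). Let $S^1$ act trivially on $S^2$, let $t$ be its standard character, and let $\beta$ generate $\widetilde K(S^2)$. Every fiber of $a:=1+\beta t$ is the trivial one-dimensional representation, and $\Delta(a,S^2)=\{0\}$. The component $\beta t$ is not negligible, because $K_{S^1}(S^2)$ is free over the domain $\bZ[t^{\pm1}]$. So $a$ is not virtually positive.
\end{example}

\end{document}
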